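\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmD}{\mathrm{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\rmin}{r_{\mathrm{min}}}
\newcommand{\rmax}{r_{\mathrm{max}}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sd}{sd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{A variational proof of shear-induced chaos\\ in a stochastically perturbed Hopf system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
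Breden and Engel showed, with computer assistance, that the Hopf normal form with additive noise has a positive \emph{conditioned Lyapunov exponent} on an annulus, for explicit values of the parameters. We give a short proof of their theorem which can be checked by hand. An energy identity for the Fourier modes of the quasi-ergodic density turns the Furstenberg--Khasminskii formula into a \emph{variational lower bound}. Three affine test functions then suffice to determine the sign of the exponent.
\end{abstract}

\section{Introduction}

Two trajectories of a stochastic differential equation that are driven by the same noise may approach each other or drift apart. In the theory of random dynamical systems \cite{Arnold}, the first behaviour (\emph{synchronization}) is associated with a negative top Lyapunov exponent, and the second (\emph{chaos}) with a positive one. The exponent is an average of expansion and contraction rates against a distribution that is rarely explicit. Its sign is therefore hard to determine, especially when no parameter is small or large.

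A standard test case is a noisy limit cycle whose angular velocity depends on the amplitude. Lin and Young \cite{LinYoung} studied how such \emph{shear} converts random perturbations into chaos. For the Hopf normal form with additive noise, the exponent is negative when the noise or the shear is weak \cite{DeVille,Doan}, and simulations in those papers suggested that strong shear makes it positive. Breden and Engel \cite{BE} proved a version of this statement for the system conditioned to stay in an annulus. Their theorem is the subject of this paper.

For the system on the whole plane, positivity was later proved in asymptotic regimes of large shear by Chemnitz and Engel \cite{CE} and by Baxendale \cite{Bax}. Breden, Chu, Lamb and Rasmussen \cite{BCLR} reached non-asymptotic parameters by a simpler computer-assisted method. They apply the adjoint method of \cite{APW} to a numerical solution of a Poisson equation and bound the residual in interval arithmetic. These three papers concern the unconditioned exponent, and we know of no earlier proof of the theorem of \cite{BE} that does without a computer.

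\subsection{The random dynamical system}

We identify $\R^2$ with $\C$ and consider
\begin{equation}\label{eq:SDE}
\rmd Z_t=f(Z_t)\,\rmd t+\sigma\,\rmd W_t,\qquad f(Z)=(\alpha+i\beta)Z-(a-ib)|Z|^2Z .
\end{equation}
Here $W$ is a standard planar Brownian motion, $a,\sigma>0$, and $\alpha,\beta,b\in\R$. The parameter $b$ is the shear. Let $\varphi(t,\omega,Z_0)$ be the solution starting at $Z_0$. It is absorbed at the first time $T$ at which it leaves the annulus $E=\{\rmin<|Z|<\rmax\}$, where $\rmin>0$. The \emph{conditioned Lyapunov exponent} of Engel, Lamb and Rasmussen \cite{ELR} is
\begin{equation}\label{eq:def}
\Lambda_c=\lim_{t\to\infty}\frac1t\,\E_{Z_0}\Big[\ln\|\rmD_Z\varphi(t,\cdot,Z_0)v_0\|\;\Big|\;T>t\Big],\qquad Z_0\in E,\quad \|v_0\|=1 .
\end{equation}
We recall in Section~\ref{sec:FK} why the limit exists and does not depend on $Z_0$ or $v_0$.

\subsection{The main result}

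We prove \cite[Theorem 1.2]{BE}, with an explicit lower bound.

\begin{theorem}\label{thm:main}
Let $\rmin=0.5$, $\rmax=1.5$, $a=\alpha=\beta=1$, $b=3.6$ and $\sigma=1.3$. Then the conditioned Lyapunov exponent of \eqref{eq:SDE} is positive. More precisely, $\Lambda_c>10^{-3}$.
\end{theorem}

The proof in \cite{BE} validates the principal eigenfunctions of two Kolmogorov operators. It uses a Newton--Kantorovich argument, eigenvalue homotopies and interval arithmetic with thousands of Fourier--Chebyshev coefficients. It also gives the enclosure $\Lambda_c\in[0.00970,0.00972]$, which we neither use nor recover.

For the sign, the two-dimensional eigenfunction need not be approximated at all. After its $n$-th angular Fourier equation is divided by $n$, the drift couples the modes symmetrically. This makes the unknown part of $\Lambda_c$ a sum of squares, so that every test function gives a lower bound. To evaluate the bound, we need only a spectral gap and four moments for a Schr\"odinger operator on an interval. These follow by comparison with a cosine. All the arithmetic is displayed below.

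The tools have earlier sources. The coordinates are those of DeVille, Sri Namachchivaya and Rapti \cite{DeVille}, and the starting formula \eqref{eq:FK} is the one used in \cite{ELR,BE}. Three-term recurrences for Fourier modes of Fokker--Planck equations are classical \cite{Risken}. Our lower bound is an instance of the variational principles for non-symmetric problems known in homogenization \cite{CG,FP}. The identity \eqref{eq:energy} is similar in spirit to the Fisher information formula of \cite{BBP}. What we add is the variational bound for $\Lambda_c$ and its evaluation by hand.

Section~\ref{sec:FK} expresses $\Lambda_c$ through the solution of an elliptic equation. Section~\ref{sec:var} derives the lower bound, for arbitrary parameters. Section~\ref{sec:eval} evaluates it and proves Theorem~\ref{thm:main}. Appendix~\ref{app} contains elementary estimates on the radial potential.

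\section{Furstenberg--Khasminskii formula and PDE formulation}\label{sec:FK}

Put $\kappa=\sigma^2/2$ and write $b+ia=ce^{i\chi}$ with $c=\sqrt{a^2+b^2}$. The tangent vector $v_t=\rmD_Z\varphi(t,\cdot,Z_0)v_0$ solves $\dot v=(\alpha+i\beta)v-(a-ib)(2|Z|^2v+Z^2\bar v)$. In terms of $r=|Z|$ and $\psi=2\arg v-2\arg Z-\chi$, this reads
\[
\dot v/v=\alpha+i\beta-2(a-ib)r^2+icr^2e^{-i\psi}.
\]
The real part gives
\[
\frac{\rmd}{\rmd t}\ln|v|=e(r,\psi):=\alpha-2ar^2+cr^2\sin\psi .
\]
By It\^o's formula, with independent Brownian motions $B^1,B^2$,
\[
\rmd r=q(r)\,\rmd t+\sigma\,\rmd B^1,\qquad \rmd\arg Z=(\beta+br^2)\,\rmd t+\frac\sigma r\,\rmd B^2,\qquad q(r):=\alpha r-ar^3+\frac\kappa r .
\]
Hence $X_t=(r_t,\psi_t)$ is a diffusion on the cylinder $\Omega=I\times\R/2\pi\mathbb Z$, where $I=(\rmin,\rmax)$. It is killed at $\partial\Omega$, and its generator is
\[
L=\kappa\,\partial_r^2+q\,\partial_r+\frac{4\kappa}{r^2}\,\partial_\psi^2+2r^2(b+c\cos\psi)\,\partial_\psi .
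\]
Let $L^*$ be the formal adjoint of $L$, and let $\cP_tg=\E[g(X_t)\mathbf 1_{T>t}]$ be the killed semigroup.

We use the following standard facts, which hold for any elliptic diffusion with smooth coefficients on a smooth compact connected manifold with non-empty boundary. See \cite[Chapter 3]{Pinsky} for the eigenfunctions, and \cite{CCV} together with \cite[Proposition 2.3]{CV} for the convergence.
\begin{itemize}
\item There are $\lambda_0<0$ and $\eta,\phi\in C^\infty(\overline\Omega)$, positive in $\Omega$ and zero on $\partial\Omega$, such that $L\eta=\lambda_0\eta$, $L^*\phi=\lambda_0\phi$ and $\int\phi=\int\eta\phi=1$. Every positive Dirichlet eigenfunction of $L$ is a multiple of $\eta$.
\item For bounded measurable $g$, we have $e^{-\lambda_0t}\cP_tg\to\eta\int g\phi$ uniformly as $t\to\infty$.
\end{itemize}
For $0<\tau<1$, the Markov property and the second fact give
\[
\E\big[e(X_{\tau t})\mid T>t\big]=\frac{\cP_{\tau t}\big(e\,\cP_{(1-\tau)t}1\big)}{\cP_t1}\longrightarrow\int_\Omega e\,\eta\,\phi .
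\]
Integrating over $\tau$, with dominated convergence, shows that the limit \eqref{eq:def} exists and equals
\begin{equation}\label{eq:FK}
\Lambda_c=\int_\Omega e\,\eta\,\phi\;\rmd r\,\rmd\psi .
\end{equation}

We now factor out the radial motion. Choose $w>0$ on $\overline I$ with $\kappa w'=qw$, and set
\begin{equation}\label{eq:H}
H=-\kappa\,\partial_r^2+V,\qquad V=\frac{q^2}{4\kappa}+\frac{q'}2=\frac{(\alpha r-ar^3)^2}{4\kappa}+\alpha-2ar^2-\frac{\kappa}{4r^2}.
\end{equation}
Let $\mu_1<\mu_2$ be the first two Dirichlet eigenvalues of $H$ on $I$. Let $y>0$ be the ground state, with $\int_Iy^2=1$. For functions of $r$ we write
\[
\av g=\int_I g\,y^2\,\rmd r,\qquad \Var g=\av{g^2}-\av g^2,\qquad \sd g=\sqrt{\Var g}.
\]
Since $L(w^{-1/2}u)=-w^{-1/2}Hu$ for $u=u(r)$, the function $\eta$ is a multiple of $w^{-1/2}y$.

Define $p$ by $\eta\phi=y^2p/2\pi$. Then $\phi$ is a multiple of $w\eta p$, and $p$ is smooth on $\overline\Omega$ because the zeros of $y$ at the endpoints are simple. The radial part of $L^*$ is $\kappa\,\partial_r\big(w\,\partial_r(\,\cdot\,/w)\big)$, and $\kappa(w\eta')'=\lambda_0w\eta$. So $L^*\phi=\lambda_0\phi$ becomes
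\begin{equation}\label{eq:p}
\frac{\kappa}{y^2}\,\partial_r\big(y^2\partial_rp\big)+\frac{4\kappa}{r^2}\,\partial_\psi^2p=\partial_\psi\big(2r^2(b+c\cos\psi)\,p\big).
\end{equation}
The angular mean $\bar p$ satisfies $(y^2\bar p')'=0$. As $y$ vanishes at the endpoints, $\bar p$ is constant, and the normalization gives $\bar p=1$. We can therefore expand
\[
p=1+2\sum_{n\ge1}\big(S_n(r)\sin n\psi+C_n(r)\cos n\psi\big),
\]
and \eqref{eq:FK} takes the form
\begin{equation}\label{eq:FK2}
\Lambda_c=\av{\alpha-2ar^2}+c\,\av{r^2S_1}.
\end{equation}

\section{A variational lower bound}\label{sec:var}

All functions in this section are real and smooth on $\overline I$, with no boundary condition. For $n\ge1$ define
\[
Q_n(u,v)=\frac\kappa n\,\av{u'v'}+4\kappa n\,\av{uv/r^2},\qquad K_n(g)=\sup_v\big\{2\av{gv}-Q_n(v,v)\big\}.
\]
Note that $K_n(tg)=t^2K_n(g)$ for $t\in\R$. For a sequence of functions $u=(u_n)_{n\ge1}$, put
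\[
Q(u)=\sum_{n\ge1}Q_n(u_n,u_n),\qquad (Gu)_n=r^2\,(2b\,u_n+c\,u_{n-1}+c\,u_{n+1}),\qquad u_0:=0 .
\]

\begin{proposition}\label{prop:var}
For every sequence $u$ with finitely many non-zero terms,
\begin{equation}\label{eq:var}
\Lambda_c\ \ge\ \av{\alpha-2ar^2+2c\,r^2u_1}-Q(u)-\sum_{n\ge1}K_n\big((Gu)_n\big).
\end{equation}
\end{proposition}

\begin{proof}
Multiply \eqref{eq:p} by $y^2v(r)\sin(n\psi)/n$, respectively by $y^2v(r)\cos(n\psi)/n$, and integrate by parts. There are no boundary terms, since $y$ vanishes at the endpoints. We obtain
\begin{equation}\label{eq:modes}
Q_n(S_n,v)=\av{(GC)_n\,v}+\delta_{n1}\,c\,\av{r^2v},\qquad Q_n(C_n,v)=-\av{(GS)_n\,v}.
\end{equation}
Take $v=S_n$ in the first equation and $v=C_n$ in the second, and sum over $n$. The series converge absolutely because $p$ is smooth. Since $G$ is a symmetric tridiagonal matrix, the terms containing it cancel, which leaves
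\begin{equation}\label{eq:energy}
c\,\av{r^2S_1}=Q(S)+Q(C).
\end{equation}
Next, expand $Q(S-u)\ge0$. The first equation of \eqref{eq:modes} with $v=u_n$ and the symmetry of $G$ give
\[
Q(S)\ge2c\,\av{r^2u_1}-Q(u)+2\sum_n\av{(Gu)_n\,C_n}.
\]
Finally, taking $v=-C_n$ in the definition of $K_n$ gives $2\av{(Gu)_nC_n}+Q_n(C_n,C_n)\ge-K_n((Gu)_n)$. Inserting these two inequalities in \eqref{eq:energy} and \eqref{eq:FK2} proves the claim.
\end{proof}

\begin{remark}
Both inequalities in the proof become equalities for $u=S$. The loss in \eqref{eq:var} is thus quadratic in $u-S$, which explains why a rough test function is enough.
\end{remark}

To bound $K_n(g)$, we split $g$ into a part absorbed by the angular diffusion and a centred part absorbed by the radial diffusion.

\begin{lemma}\label{lem:K}
Let $0<\gamma\le\mu_2-\mu_1$. For any functions $g$ and $\ell$, with $h=g-\ell$,
\[
K_n(g)\le\frac1{4\kappa n}\,\big\langle r^2(\ell+\av h)^2\big\rangle+\frac n\gamma\,\Var h .
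\]
\end{lemma}

\begin{proof}
Integration by parts and the spectral theorem give the Poincar\'e inequality
\[
\kappa\av{(v')^2}=\int_Ivy\,(H-\mu_1)(vy)\,\rmd r\ge\gamma\Var v .
\]
Write $g=(\ell+\av h)+(h-\av h)$ and add the two estimates
\begin{align*}
2\big\langle(\ell+\av h)\,v\big\rangle&\le\frac1{4\kappa n}\big\langle r^2(\ell+\av h)^2\big\rangle+4\kappa n\,\av{v^2/r^2},\\
2\big\langle(h-\av h)\,v\big\rangle&\le\frac n\gamma\Var h+\frac\gamma n\Var v\le\frac n\gamma\Var h+\frac\kappa n\av{(v')^2}.\qedhere
\end{align*}
\end{proof}

\section{Evaluation of the bound}\label{sec:eval}

From now on the parameters are those of Theorem~\ref{thm:main}, so that
\[
\kappa=0.845,\qquad4\kappa=3.38,\qquad2b=7.2,\qquad c^2=13.96,\qquad c<3.737 .
\]
We put $x=r-1\in[-\frac12,\frac12]$ and $m_j=\av{x^j}$.

\subsection{The radial ground state}

\begin{lemma}\label{lem:radial}
We have $\mu_2-\mu_1\ge24.5$, and
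\[
|m_1|\le0.0088,\qquad0.0322\le m_2\le0.0332,\qquad|m_3|\le0.00083,\qquad m_4\le0.0027 .
\]
\end{lemma}

\begin{proof}
Let $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\rmd x)$, and let $y_0=\sqrt2\cos\pi x$. Split $V-V(1)=U_e+U_o$ into its even and odd parts in $x$. Appendix~\ref{app} shows that
\begin{gather}
-0.37\le U_e\le0,\qquad|U_o|\le1.8,\qquad\|U_ey_0\|\le0.075,\qquad\|U_oy_0\|\le0.59,\label{eq:U}\\
0.1807\le\|xy_0\|\le0.1808,\qquad\|x^2y_0\|\le0.0507,\qquad\|x^3y_0\|\le0.01675 .\label{eq:cos}
\end{gather}
The Dirichlet eigenvalues of $-\kappa\partial_x^2$ are $j^2\kappa\pi^2$, $j\geq1$, and $\kappa\pi^2>8.33$. The eigenfunctions are alternately even and odd, starting with $y_0$. Testing $H$ with $y_0$ gives $\mu_1-V(1)\le\kappa\pi^2$.

Write $H-\mu_1=A+U_o$, so that $A=-\kappa\partial_x^2+U_e+V(1)-\mu_1$ preserves parity. Let $\zeta,\xi\in H^1_0$, where $\zeta$ is even and orthogonal to $y_0$, and $\xi$ is odd. Then
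\begin{equation}\label{eq:A}
(\zeta,A\zeta)\ge(8\kappa\pi^2-0.37)\|\zeta\|^2\ge66\|\zeta\|^2,\qquad(\xi,A\xi)\ge(3\kappa\pi^2-0.37)\|\xi\|^2\ge24.6\|\xi\|^2 .
\end{equation}
Since $1.8^2\le41.5\cdot0.1$, it follows that
\[
\big(\zeta+\xi,(H-\mu_1)(\zeta+\xi)\big)\ge66\|\zeta\|^2+24.6\|\xi\|^2-3.6\|\zeta\|\|\xi\|\ge24.5\,\|\zeta+\xi\|^2 .
\]
This holds on a subspace of codimension one, so the min-max principle gives the gap.

Now write $y/(y,y_0)=y_0+\zeta+\xi$, with $\zeta$ and $\xi$ as above. Pair the equation $(A+U_o)(y_0+\zeta+\xi)=0$ with $\xi$ and with $\zeta$. By parity, \eqref{eq:U} and \eqref{eq:A},
\[
24.6\|\xi\|\le0.59+1.8\|\zeta\|,\qquad66\|\zeta\|\le0.075+1.8\|\xi\| .
\]
Hence $\|\xi\|\le0.0242$ and $\|\zeta\|\le0.002$, and $N:=\|y_0+\zeta+\xi\|^2$ lies in $[1,1.001]$. For the even part $y_e=y_0+\zeta$, the bounds \eqref{eq:cos} and $|x|\le\frac12$ give
\[
0.1797\le\|xy_e\|\le0.1818,\qquad\|x^2y_e\|\le0.0512,\qquad\|x^3y_e\|\le0.017 .
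\]
By parity, $Nm_j=2(x^jy_e,\xi)$ for odd $j$, and $Nm_{2j}=\|x^jy_e\|^2+\|x^j\xi\|^2$. Therefore
\begin{gather*}
|m_1|\le2\cdot0.1818\cdot0.0242,\qquad|m_3|\le2\cdot0.017\cdot0.0242,\\
\frac{0.1797^2}{1.001}\le m_2\le0.1818^2+\frac{0.0242^2}4,\qquad m_4\le0.0512^2+\frac{0.0242^2}{16},
\end{gather*}
and these imply the stated bounds.
\end{proof}

We record four consequences of the lemma:
\begin{equation}\label{eq:mom}
\begin{aligned}
\av{r^2}&=1+2m_1+m_2\le1.051,\\
|\av{r^2x}|&=|m_1+2m_2+m_3|\le0.077,\\
\Var(r^2)&\le\av{(r^2-1)^2}=4m_2+4m_3+m_4\le0.373^2,\\
\Var(r^2x)&\le\av{r^4x^2}\le m_2+4m_3+8.25\,m_4\le0.243^2 .
\end{aligned}
\end{equation}
We will also use the exact expansions
\begin{equation}\label{eq:taylor}
\frac1r=1-x+x^2-x^3+\frac{x^4}r,\qquad\frac1{r^2}=1-2x+3x^2-4x^3+x^4\Big(\frac4r+\frac1{r^2}\Big).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}

We apply Proposition~\ref{prop:var} with $u_n=0$ for $n\ge4$ and
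\[
u_1=c\,(0.044+0.03r),\qquad u_2=0.0432-0.216r,\qquad u_3=c\,(0.03r-0.02).
\]
These coefficients roughly maximize the right-hand side of \eqref{eq:var} among three affine functions. The slopes are adjusted so that two of the functions $g_n=(Gu)_n$ are multiples of $r^2$. Indeed,
\[
g_1=0.36\,c\,r^2,\quad g_2=-r^2(0.07152+0.7176x),\quad g_3=-0.1008\,c\,r^2,\quad g_4=0.1396\,r^2(1+3x),
\]
and $g_n=0$ for $n\ge5$. We use Lemma~\ref{lem:K} with $\gamma=24.5$.

\medskip\noindent\emph{Step 1: the modes $n=2,3,4$.}
The choice $\ell=0$ gives
\[
K_n(g_n)\le\frac{1.051}{3.38\,n}\,\av{g_n}^2+\frac n{24.5}\,\Var g_n .
\]
From \eqref{eq:mom} and the triangle inequality for $\sd$, we get the following upper bounds:
\[
\begin{array}{c|ccc}
n&|\av{g_n}|&\sd g_n&K_n(g_n)\\\hline
2&0.131&0.202&0.0060\\
3&0.396&0.141&0.0187\\
4&0.179&0.154&0.0064
\end{array}
\]
Hence
\begin{equation}\label{eq:high}
K_2(g_2)+K_3(g_3)+K_4(g_4)\le0.0311 .
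\end{equation}

\medskip\noindent\emph{Step 2: the mode $n=1$.}
We have $K_1(g_1)=1.809216\,K_1(r^2)$. Take $\ell=\frac3{2r}-\frac12$, $h=r^2-\ell$ and $\varepsilon=\av h$. Lemma~\ref{lem:K} gives
\[
K_1(g_1)\le0.5353\,\av{r^2(\ell+\varepsilon)^2}+0.074\,\av{h^2}.
\]
By \eqref{eq:taylor}, $h=3.5x-0.5x^2+1.5x^3-1.5x^4/r$. So Lemma~\ref{lem:radial} shows that $-0.06\le\varepsilon\le0.016$. Since $2r^2\ell=2+x-x^2$,
\[
\av{r^2(\ell+\varepsilon)^2}\le\av{r^2\ell^2}+1.9\,\varepsilon+\big(k\varepsilon+1.051\,\varepsilon^2\big),\qquad k:=0.1+m_1-m_2\in[0.058,\,0.0766].
\]
The function $t\mapsto kt+1.051t^2$ is convex, and it is at most $0.0015$ at both $t=-0.06$ and $t=0.016$. The bracket is therefore at most $0.0015$, and
\begin{equation}\label{eq:low}
K_1(g_1)\le0.5353\,\av J+0.074\,\av{h^2},
\end{equation}
where
\begin{align*}
J&:=r^2\ell^2+1.9h+0.0015=2.15r^2-1.5r+3.2015-2.85r^{-1},\\
h^2&=r^4+r^2-3r+0.25-1.5r^{-1}+2.25r^{-2}.
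\end{align*}

\medskip\noindent\emph{Step 3: the remaining terms.}
Direct expansion gives $1-2r^2+2cr^2u_1=1-0.77152r^2+0.8376r^3$, and
\begin{align*}
(u_1')^2+\tfrac12(u_2')^2+\tfrac13(u_3')^2&=0.04008,\\
u_1^2+2u_2^2+3u_3^2&=0.04751104-0.0507264\,r+0.143568\,r^2 .
\end{align*}
Thus $Q(u)=\av F$, where $F=0.845\cdot0.04008+3.38\,(u_1^2+2u_2^2+3u_3^2)/r^2$.

The next table lists the coefficients of the four Laurent polynomials to be averaged, rounded down to four decimals. Its last row is the sum of the others and defines $P$.
\[
\begin{array}{c|rrrrrrr}
&r^4&r^3&r^2&r&1&r^{-1}&r^{-2}\\\hline
1-2r^2+2cr^2u_1&&0.8376&-0.7716&&1.0000&&\\
-F&&&&&-0.5192&0.1714&-0.1606\\
-0.5353\,J&&&-1.1509&0.8029&-1.7138&1.5256&\\
-0.074\,h^2&-0.0740&&-0.0740&0.2220&-0.0185&0.1110&-0.1665\\\hline
P&-0.0740&0.8376&-1.9965&1.0249&-1.2515&1.8080&-0.3271
\end{array}
\]
As $r>0$, the rounding can only decrease each function. Hence \eqref{eq:var}, \eqref{eq:high} and \eqref{eq:low} give
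\[
\Lambda_c\ge\av P-0.0311 .
\]
By \eqref{eq:taylor},
\[
P=0.0214-1.9051\,x+0.899\,x^2+0.042\,x^3+x^4\Big(-0.074+\frac{0.4996}r-\frac{0.3271}{r^2}\Big).
\]
The bracket is concave in $1/r\in[0,2]$, with values $-0.074$ and $-0.3832$ at the endpoints. It is therefore larger than $-0.39$. Lemma~\ref{lem:radial} now yields
\[
\av P\ge0.0214-1.9051\cdot0.0088+0.899\cdot0.0322-0.042\cdot0.00083-0.39\cdot0.0027>0.0324 .
\]
We conclude that $\Lambda_c>0.0324-0.0311>10^{-3}$.\qed

\appendix

\section{Elementary estimates on the potential}\label{app}

We prove \eqref{eq:U} and \eqref{eq:cos}. For the parameters of Theorem~\ref{thm:main}, formula \eqref{eq:H} reads
\[
V-V(1)=\frac{4x^2+12x^3+13x^4+6x^5+x^6}{3.38}-4x-2x^2-0.21125\Big(\frac1{r^2}-1\Big).
\]
Put $z=x^2\in[0,\frac14]$, so that $r^{-2}=(1+z-2x)/(1-z)^2$. Then
\[
U_e=-z\Big[2-\frac{4+13z+z^2}{3.38}+0.21125\,\frac{3-z}{(1-z)^2}\Big],\qquad
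U_o=-x\Big[4-\frac{12z+6z^2}{3.38}-\frac{0.4225}{(1-z)^2}\Big].
\]
On $[0,\frac14]$, convexity gives $3\le(3-z)(1-z)^{-2}\le3+8z$ and $1+2z\le(1-z)^{-2}\le\frac{16}9$. Hence the first bracket lies in $[0,1.46]$, and the second lies in $[0,\,3.6-4.4z]$. This shows that
\[
-0.37\le-1.46\,x^2\le U_e\le0,\qquad|U_o|\le|x|\,(3.6-4.4x^2)\le1.8 .
\]
The integrals $M_{2j}=\|x^jy_0\|^2=\int_{-1/2}^{1/2}x^{2j}(1+\cos2\pi x)\,\rmd x$ are found by integration by parts:
\[
M_2=\frac1{12}-\frac1{2\pi^2},\qquad M_4=\frac1{80}-\frac1{4\pi^2}+\frac3{2\pi^4},\qquad M_6=\frac1{448}-\frac3{32\pi^2}+\frac{15}{8\pi^4}-\frac{45}{4\pi^6}.
\]
Up to errors below $10^{-7}$, they equal $0.0326727$, $0.0025687$ and $0.0002802$. This gives \eqref{eq:cos}. Finally,
\[
\|U_ey_0\|\le1.46\cdot0.0507<0.075,\qquad\|U_oy_0\|^2\le12.96\,M_2-31.68\,M_4+19.36\,M_6<0.348<0.59^2,
\]
which completes the proof of \eqref{eq:U}.

\end{document}
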